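\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{MTheorem}{Main Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\NElem}{\mathrm{NElem}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pa}{\partial}

\begin{document}

\title[Resolution of Vector Fields in Dimension Three]{A Short Proof of the Resolution of Singularities of Real Analytic Vector Fields in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
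Panazzolo showed that finitely many weighted blowing-ups, with centers in the nonelementary locus, make a real analytic vector field in dimension three elementary over any relatively compact set. We give a short proof, based on the Newton polygon of the field along the divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main Result}
A point $p$ is \emph{nonelementary} for an analytic vector field $\chi$ if $\chi(p)=0$ and the Jacobian matrix of $\chi$ at $p$ is nilpotent. All other points are \emph{elementary}. The field is \emph{reduced} if its coefficients have no common factor at any point.

Real blowing-ups create a boundary, and they turn a vector field into an oriented line field tangent to that boundary. The resulting object $\MM$ is called a \emph{singularly foliated manifold}, and $\NElem(\MM)$ is its set of nonelementary points. The definitions are recalled in section~\ref{sec-sfm}. Our aim is a new proof of the following theorem of Panazzolo \cite{P}.

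\begin{MTheorem}
Let $M$ be a real analytic three-manifold without boundary, $\chi$ a reduced analytic vector field on $M$, and $U\subset M$ a relatively compact set. Write $\MM_0$ for $U$ with the line field of $\chi$ and the empty divisor. There are weighted blowing-ups
$$
\MM_0\stackrel{\Phi_1}{\longleftarrow}\MM_1\stackrel{\Phi_2}{\longleftarrow}\cdots\stackrel{\Phi_n}{\longleftarrow}\MM_n
$$
such that each $\Phi_{i+1}$ has a smooth analytic center contained in $\NElem(\MM_i)$, and $\NElem(\MM_n)=\varnothing$.
\end{MTheorem}

Besides the basic facts of local analytic geometry, the only result we quote is Artin's approximation theorem. It is used to show that some formal roots converge (Appendix~\ref{app}).

\subsection{Previous Works}
The two-dimensional theorem is due to Seidenberg \cite{S}, and Pelletier \cite{Pe} proved it with weighted blowing-ups.

In dimension three, Cano \cite{C} obtained a formal local reduction, working with logarithmic coefficients along the divisor. The Main Theorem was proved in \cite{P}. McQuillan and Panazzolo \cite{MP} built on that proof to treat complex orbifolds.

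A second approach goes through local uniformization along valuations. It is due to Cano, Roche and Spivakovsky \cite{CRS} and was completed by Rebelo and Reis \cite{RR}.

For varieties, Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and McQuillan \cite{M} showed that the weights of the best center can serve as the invariant, and that it suffices to blow up the locus where this invariant is largest. We follow the same principle. It has recently been applied to Poisson threefolds in \cite{LMPZ}.

The closest work is \cite{P}. We use none of its results, but we take several ideas from it. These are the choice of weights from a face of the Newton polyhedron, the preparation of coordinates against translations on the exceptional divisor (which goes back to Hironaka \cite{H}), the tagging of divisors, and the use of the local blowing-up to study nearby points. Lemma~\ref{lem-unique} was suggested by the valuative tree of Favre and Jonsson \cite{FJ}. Proposition~\ref{prop-deform} is an analogue of the familiar fact that nontrivial deformations of lower weight simplify a quasihomogeneous function.

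\subsection{Overview of the Paper}
Suppose that $\{x=0\}$ is a component of the divisor, and write $\chi=fx\pa_x+g\pa_y+h\pa_z$. Setting $x=0$ gives a function and a vector field in the variables $y,z$. Section~\ref{sec-polygon} attaches to this pair canonical weights $(\rho,1)$ and a weighted order $t$. Its main result says that a nontrivial deformation of the initial form by terms of lower weight either lowers $t$, or keeps $t$ and raises $\rho$. The one exception concerns points that leave a second divisor component.

In section~\ref{sec-local} we give $x$ the least weight $\sigma$ for which $\chi$ still has order $t$, and we blow up. On the exceptional divisor we then see a deformation of exactly this kind. So an invariant made from $t$, $\rho$ and the divisor drops at once.

In section~\ref{sec-global} we deduce from this drop, by induction, that the invariant is upper semicontinuous and that its maximal locus is locally the chosen center. We blow up this locus and repeat.

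Two choices account for most of the simplification. First, the roles of $y$ and $z$ are decided by the divisor or by the size of the weights. This removes the auxiliary foliation (the axis) of \cite{P}. Second, we keep the rational number $t$ instead of rounding it. The virtual height and the transitions between regular and nilpotent configurations then disappear. The proof also needs no classification of resonant configurations and no trees of bad points.

\subsection{An Example}
Consider $\chi=z\pa_y+(y^3+xy^2)\pa_z$ on $\{x\ge0\}$. On $x=0$ it is homogeneous of degree $t=1/2$ for the weights $(\rho,1)=(1/2,1)$. The term $xy^2\pa_z$ forces $\sigma=1/2$. We put $x=s$, $y=sy'$, $z=s^2z'$ and divide by $s$, which gives
$$
z'\pa_{y'}+(y'^3+y'^2)\pa_{z'}.
$$
The only nonelementary point on $s=0$ is the origin. There $t=1/3$, $\rho=2/3$ and $\sigma=0$. The next center is therefore the curve $y'=z'=0$, with weights $(0,2,3)$. After this blowing-up every point is elementary.

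\subsection{Notations}
\begin{itemize}
\item $\R\{x,y,z\}$ is the ring of convergent power series, and $\pa_x=\pa/\pa x$.
\item $\N$ contains $0$, and $\lceil t\rceil$ is the least integer $\ge t$.
\item Tuples are compared lexicographically.
\end{itemize}

\section{Singularly Foliated Manifolds and Blowing-up}\label{sec-sfm}

\subsection{Singularly Foliated Manifolds}
Let $M$ be an analytic three-manifold with corners, and call its boundary $\DD$ the \emph{divisor}. We use only charts $(x_1,x_2,x_3)$ in which $M$ is defined by some of the inequalities $x_i\ge0$. The corresponding planes $\{x_i=0\}$ are the \emph{faces} through the origin. Each face carries a locally constant positive integer, its \emph{tag}. Different faces through a point have different tags.

A vector field tangent to the faces can be written in the basis formed by $x_i\pa_{x_i}$ for the faces and $\pa_{x_i}$ for the other coordinates. It is \emph{nondegenerate} if these \emph{logarithmic coefficients} have no common factor at any point. Equivalently, their complex zero set has dimension at most one.

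A \emph{singularly foliated manifold} is such an $M$, covered by nondegenerate vector fields tangent to the faces which differ on overlaps by positive analytic factors. We write $\chi$ for any of these local generators. The set $\NElem$ is closed.

\subsection{Weighted Blowing-up}\label{sub-blowup}
Give the coordinates of a chart weights $w_i\in\Q_{\ge0}$, at least two of them positive. The \emph{center} $Y$ is the zero set of the coordinates of positive weight. The associated \emph{valuation} $v$ sends a germ to the least weight of its monomials. We put
$$
v(\chi)=\min_i\,\bigl(v(\chi x_i)-w_i\bigr).
$$
This is the largest $d$ such that $v(\chi F)\ge v(F)+d$ for all $F$, so it depends only on $v$. The terms of $\chi$ of weight $v(\chi)$ make up its \emph{initial form}. Translating a coordinate of weight zero gives a valuation at each nearby point of $Y$, with the same value of $v(\chi)$.

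Rescale the weights to coprime integers $\omega=cw$. The \emph{weighted blowing-up} is the proper map $\Phi(s,x')=s^\omega x'=(s^{\omega_i}x'_i)_i$, defined on the quotient
$$
\{(s,x')\mid s\ge0,\ x'\notin Y\}\big/\bigl((s,x')\sim(s/\lambda,\lambda^\omega x'),\ \lambda>0\bigr),
$$
where $x'$ obeys the inequalities defining $M$. Normalizing the $x_i'$ of positive weight to lie on the unit sphere gives the polar form used in \cite{DR,P}. Normalizing one of them to be $\pm1$ gives the \emph{$x_i$-directional charts}. The exceptional divisor $E=\{s=0\}$ is a new face, and it receives a tag larger than all earlier ones.

A change of coordinates $\phi$ that preserves the valuations along $Y$ lifts to the analytic map $(s,x')\mapsto(s,s^{-\omega}\phi(s^\omega x'))$. Hence a closed submanifold can be blown up as soon as it is covered by charts, with the same weights, whose valuations agree on overlaps. The new line field is generated by $\widetilde\chi=s^{-cv(\chi)}\Phi^*\chi$.

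\begin{Lemma}\label{lem-blowup}
The blown-up space is a singularly foliated manifold. If $v(\chi)>0$, then $Y\subset\NElem$.
\end{Lemma}

\begin{proof}
In an $x_1$-directional chart we have
$$
\frac{\chi s}{s}=\frac{\chi x_1}{\omega_1x_1},\qquad
\chi x_i'=s^{-\omega_i}\chi x_i-\omega_ix_i'\,\frac{\chi s}{s}\quad(i=2,3).
$$
So $\widetilde\chi$ is analytic and tangent to the faces, and $s$ does not divide all its logarithmic coefficients. There is no other common factor, because the complexification of $\Phi$ is a local isomorphism where $s\ne0$.

Now let $v(\chi)>0$, and let $\mathfrak m$ be the maximal ideal at a point of $Y$. The inequality $v(\chi^nF)\ge nv(\chi)$ gives $\chi F\in\mathfrak m$, and $\chi^nF\in\mathfrak m^2$ for large $n$. Thus the point is nonelementary.
\end{proof}

\section{Newton Polygon and Prepared Valuations}\label{sec-polygon}

\subsection{Planar Fields}
A \emph{planar field} is a nonzero formal sum
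$$
\theta=f+g\pa_y+h\pa_z,\qquad f,g,h\in\R\{y,z\},
$$
of a function and a vector field. For a function $F$ we write $\theta F=gF_y+hF_z$. We call $\theta$ \emph{nonelementary} if $f(0)=0$ and its vector field is nonelementary at $0$. The \emph{support} of $\theta$ is the set of $(i,j)$ such that $y^iz^j$ occurs in $f$, $g/y$ or $h/z$. Its points satisfy $i,j\ge-1$.

Planar fields are of two kinds.
\begin{itemize}
\item For a \emph{free} field every chart $(y,z)$ is allowed, and we put $I=[0,1]$.
\item For a \emph{marked} field the curve $\{y=0\}$ is part of the data, and charts must respect it. We require that the support lie in $\{i\ge0\}$ and meet $\{i=0\}$. We put $I=[0,\infty)$.
\end{itemize}

For a prime $P$ and $m\in\N$, we say that $\theta$ has \emph{order $\ge m$ along $P$} if $\theta=P^m\eta$ with $\eta P\in(P)$. For $P=z$ this means that the support lies in $\{j\ge m\}$, and similarly for $P=y$.

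For $r\in I$, let $v_r$ be the valuation with weights $(r,1)$ in the chart $(y,z)$. We say that the chart \emph{presents} $v_r$. The function
$$
\tau(r)=v_r(\theta)=\min\{ri+j\mid(i,j)\text{ in the support}\}
$$
is concave and has finitely many linear pieces. The number $v_r(\theta)$ is the smaller of the values of $v_r$ on $f$ and on the vector field, so it depends only on the valuation.

\begin{Remark}\label{rem-charts}
The valuation $v_r$ is unchanged if we multiply $z$ by a unit or replace $y$ by another allowed first coordinate. In the free case this uses $r\le1$. It is also unchanged by $z\mapsto z-\phi(y)$ when $r\cdot\ord\phi\ge1$.
\end{Remark}

The initial form of $\theta$ for $v_r$ is a homogeneous field over the graded ring $R_r$, where $R_r=\R[y,z]$ for $r>0$ and $R_0=\R\{y\}[z]$. Changing the chart that presents $v_r$ amounts to a homogeneous change of chart in $R_r$. For $r>0$ such changes are composed of scalings and, if $1/r\in\N$, of the maps $z\mapsto z-\lambda y^{1/r}$. The only exception is the \emph{isotropic case}, where $\theta$ is free, $r=1$, and all linear changes occur. For $r=0$ one can reparametrize $y$ and multiply $z$ by a unit of $\R\{y\}$.

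For $r>0$, a homogeneous field of degree $\le-1$ is a constant vector field. This follows by comparing degrees, using $r\le1$ in the free case and $y\mid g$ in the marked case.

\subsection{Prepared Valuations}
\begin{Definition}\label{def-prepared}
The valuation $v_\rho$ is \emph{prepared} for $\theta$ if $t=v_\rho(\theta)$ is positive and, in every chart presenting $v_\rho$, the number $\rho$ is the least point of $I$ at which $\tau$ is maximal. We call $t$ the \emph{height} and $\rho$ the \emph{slope}.
\end{Definition}

Let $\theta_0$ be the initial form for $v_\rho$. The left and right derivatives of $\tau$ at $\rho$ are the largest and smallest values of $i$ on the support of $\theta_0$. The condition on $\rho$ therefore says that, in every homogeneous chart:
\begin{enumerate}
\item[(P1)] if $\rho>0$, the support of $\theta_0$ contains a point with $i>0$;
\item[(P2)] outside the isotropic case, it contains a point $(i_0,j_0)$ with $i_0\le0$.
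\end{enumerate}
Note that $j_0\ge t>0$. It is enough to check (P2) in one chart, since it says that $\theta_0$ does not have order $\ge1$ along $y$.

\begin{Remark}\label{rem-flat}
Suppose that $\theta$ has order exactly $m\ge1$ along $z$. Then it is nonelementary at every point of $\{z=0\}$. Outside a discrete subset of this curve, (P2) holds for $v_0$, so $v_0$ is prepared with height $m$.
\end{Remark}

\begin{Lemma}\label{lem-exist}
A nonelementary planar field has a prepared valuation.
\end{Lemma}

\begin{proof}
If $\theta$ is marked, then $\tau(2)>0$ and $\tau$ is eventually constant. If $\theta$ is free, choose a chart in which the linear part of the vector field is a multiple of $z\pa_y$. Then $\tau(2/3)>0$. In both cases $\tau$ has a positive maximum $t_1$. Let $\rho$ be the least point where it is attained.

If $v_\rho$ is not prepared, then (P1) fails in another homogeneous chart. So $\rho=1/k$ for an integer $k$. In that chart the maximum of $\tau$ is at least $t_1$, and it is first attained at a point smaller than $\rho$. We repeat this step as long as possible.

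Suppose that it never stops. After the first step the changes have the form $z\mapsto z-\lambda y^k$ with $k$ strictly increasing. They converge to a formal chart $(y,z-\phi(y))$. By Remark~\ref{rem-charts}, in this chart $\tau(1/k)\ge t_1$ and $\tau$ is nonincreasing for $r\ge1/k$, for arbitrarily large $k$. Thus $\tau$ is nonincreasing and $\tau(0)>0$. In particular $z-\phi(y)$ divides $f,g,h$, and $\phi$ converges by Lemma~\ref{lem-artin}. In this analytic chart $v_0$ is prepared.
\end{proof}

\subsection{Valuations along Curves and Uniqueness}\label{sub-curves}
The same definitions apply along a curve in a singularly foliated manifold. Let $C$ be a germ of smooth curve at $p$. Assume either that $p\notin\DD$, or that $p$ lies on just one face and this face contains $C$. Take charts with $C=\{y=z=0\}$, in which the face, if there is one, is $\{y=0\}$.

Give $x$ the weight $0$ and regard $\chi=f\pa_x+g\pa_y+h\pa_z$ as a planar field whose coefficients depend on $x$. It is marked if $C$ lies in a face. Powers of $x$ are ignored in the support. Remark~\ref{rem-charts} holds for $\phi(x,y)$ and its order in $y$, and the choice of $x$ does not affect $v_r$. We say that $v_\rho$ is \emph{prepared along $C$} at $p$ if Definition~\ref{def-prepared} holds for these charts.

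\begin{Lemma}\label{lem-unique}
A planar field has at most one prepared valuation. Likewise, at most one valuation is prepared along $C$ at $p$.
\end{Lemma}

\begin{proof}
We prove the second statement. For the first, delete $x$.

Let $v,v'$ be prepared, with slopes $\rho\ge\rho'$. By Remark~\ref{rem-charts} they are presented by charts $(x,y,z)$ and $(x,y,z-\phi(x,y))$ with $\phi(x,0)=0$. In the free case we choose $\{y=0\}$ transverse to the zero sets of both last coordinates. Let $k\ge1$ be the order of $\phi$ in $y$. If $\phi=0$ or $k\rho\ge1$, the second chart presents both valuations. Then $\rho=\rho'$ and $v=v'$.

Otherwise $r=1/k>\rho$, and the two charts present the same $v_r$. Let $\chi_1$ be the initial form for $v_r$, and $d$ its degree. In each chart the left derivative of $\tau$ at $r$ is $\le0$, so the support of $\chi_1$ lies in $\{i\le0\}$. Its points then have $j\ge d$. They also have $j>0$, because both heights are positive.

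Put $m=\max(1,\lceil d\rceil)$. We have shown that $\chi_1$ has order $\ge m$ along $z$ and along the initial form $z_1=z-\lambda(x)y^k$ of $z-\phi$, where $\lambda\neq0$. So $\chi_1=(zz_1)^m\eta$, with $\eta$ tangent to $z=0$ and to $z_1=0$. The degree of $\eta$ is $d-2m\le-1$, hence $\eta=A(x)\pa_y+B(x)\pa_z$. The first tangency gives $B=0$ and the second gives $A=0$, a contradiction.
\end{proof}

We may therefore speak of the height and slope of a nonelementary planar field.

\begin{Lemma}\label{lem-values}
Let $t,\rho$ be the height and slope of a prepared valuation, planar or along a curve, and let $m=\lceil t\rceil$. Then $t=m$ or $t=m-\rho$. If $\rho>0$, then $(m+1)!/\rho\in\N$.
\end{Lemma}

\begin{proof}
The line $\rho i+j=t$ contains $(0,m)$ or $(-1,m)$. This is clear if $t$ is an integer. Otherwise it follows from (P2), since then $i_0=-1$ and $\rho<1$. If $\rho>0$, the line also contains an integer point with $i>0$ and $-1\le j<m$, by (P1). Hence $1/\rho$ is $i/(m-j)$ or $(i+1)/(m-j)$.
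\end{proof}

\subsection{Deformations}
In this subsection $\theta_0$ is homogeneous of degree $t$ for the weights $(\rho,1)$, and $v_\rho$ is prepared for $\theta_0$.

A \emph{deformation} of $\theta_0$ is a field
$$
\theta=\theta_0+(\text{terms of degree}<t)
$$
with coefficients in $R_\rho$, tangent to $\{y=0\}$ if $\theta_0$ is marked. We consider its germs at all points $q\in\R^2$ if $\rho>0$, and at the points of $\{y=0\}$ if $\rho=0$. The germ at $q$ is marked if $\theta_0$ is marked and $q\in\{y=0\}$. Otherwise it is free.

A \emph{shift} is a change of coordinates
\begin{equation}\label{eq-shift}
(y,z)\longmapsto(y+\beta,\ z+\alpha(y)),\qquad \alpha(y)=\sum_{k\rho<1}\alpha_ky^k\in R_\rho,
\end{equation}
where the constant $\beta$ is zero if $\theta_0$ is marked or $\rho=0$. Shifts form a group, which is normalized by homogeneous changes and acts on the deformations of $\theta_0$. A deformation is \emph{trivial} if some shift transforms it into $\theta_0$.

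\begin{Lemma}\label{lem-rigid}
The identity is the only shift fixing $\theta_0$, even among shifts with complex coefficients.
\end{Lemma}

\begin{proof}
Suppose that another shift fixes $\theta_0=f+g\pa_y+h\pa_z$. Let $\xi\ne0$ be the homogeneous part of highest degree of $\beta\pa_y+\alpha(y)\pa_z$. The terms of degree $t+\deg\xi$ show that the Lie derivative of $\theta_0$ along $\xi$ vanishes. Taking a real or imaginary part, we may assume that $\xi$ is real.

If $\xi y\ne0$, or in the isotropic case, a homogeneous change makes $\xi=\pa_y$. Then $f,g,h$ do not depend on $y$, against (P1). Otherwise $\xi=A(y)\pa_z$, and we get $f_z=g_z=0$ and $Ah_z=A'g$. The support then lies in $\{j\le0\}$, against (P2).
\end{proof}

An \emph{arc} is a nonconstant analytic germ $\gamma$ from $(\R,0)$ to the plane. We say that $\theta$ has order $\ge m$ along $\gamma$ if, for all small $s>0$, it has order $\ge m$ along the smooth curve traced by $\gamma$ near $\gamma(s)$.

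\begin{Lemma}\label{lem-arc}
Suppose that $\theta$ has order $\ge m$ along an arc $\gamma$, where $m\ge t$.
\begin{enumerate}[(i)]
\item If $\theta$ is a germ at $\gamma(0)=0$ with initial form $\theta_0$, then $\rho=0$.
\item If $\theta$ is a deformation of $\theta_0$, considered at $q=\gamma(0)$, then $\rho=0$ and $\theta$ is trivial.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $R=\R\{y,z\}$ in case (i), and $R=R_\rho$ in case (ii). In case (i) we assume $\rho>0$ and seek a contradiction.

The elements of $R$ that vanish on $\gamma$ form a prime ideal. It contains $f,g,h$ and is not maximal. As $R$ is factorial of dimension two, this ideal is generated by a prime $P$. Since $P$ does not divide both $P_y$ and $P_z$, it is a local equation of the arc at $\gamma(s)$ for small $s>0$. Hence $\theta=P^m\eta$ over $R$, with $\eta P\in(P)$.

Take the parts of lowest degree in case (i), and of highest degree in case (ii). We obtain
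$$
\theta_0=P_0^m\eta_0,\qquad \eta_0P_0\in(P_0),
$$
where $P_0$ is homogeneous and not a unit. If $Q$ is a prime factor of $P_0$ of multiplicity $n$, the Leibniz rule gives $\eta_0Q\in(Q)$. So $\theta_0$ has order $\ge nm$ along $Q$. By (P2), $y$ does not divide $P_0$. In the isotropic case we arrange this by a linear change.

If $\rho=0$, then $P_0$ is a unit times $z^n$, and $nm\le t$. Thus $n=1$ and $P$ is a unit times $z+\alpha(y)$. After the corresponding shift the support of $\theta$ lies in $\{j\ge t\}$, so $\theta$ is trivial.

If $\rho>0$, take a prime factor $Q$ of $P_0$. It is homogeneous, and we may take it monic in $z$, of degree $d\ge1$. If $d=1$, then (P1) fails in the chart $(y,Q)$. If $d\ge2$, then $\xi=\theta_0/Q^m$ has degree $t-dm\le-1$, so it is a nonzero constant vector field. Now $\xi Q$ is a multiple of $Q$ of smaller degree, hence zero. So $Q$ is a polynomial in one linear form. Being irreducible and without constant term, it is linear. This contradicts $d\ge2$.
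\end{proof}

\begin{Proposition}\label{prop-deform}
Let $\theta$ be a nontrivial deformation of $\theta_0$. Suppose that its germ at $q$ is nonelementary, with height $t'\ge t$ and slope $\rho'$. Then $t'=t$ and $\rho'>0$. Moreover $\rho'>\rho$, unless $\theta_0$ is marked and the germ at $q$ is free.
\end{Proposition}

\begin{proof}
If $\rho'=0$, then $\theta$ has order $t'$ along a smooth curve through $q$, against Lemma~\ref{lem-arc}. So $\rho'>0$.

Suppose that $\theta_0$ is marked and $y_0=y(q)\ne0$. Then $\rho>0$, and the support of $\theta$ consists of $(0,t)$ and of points with $j<t$. After translating $y$, we can view $\theta$ as a deformation of a free field
$$
z^t\bigl(\lambda_1+\lambda_2(y+y_0)\pa_y+\lambda_3z\pa_z\bigr),\qquad(\lambda_1,\lambda_2,\lambda_3)\ne0,
$$
which has height $t$ and slope $0$. This deformation is nontrivial, since by Lemma~\ref{lem-arc} there is no arc along which $\theta$ has order $t$. So this case reduces to the free case with slope $0$.

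We may now assume that $\theta_0$ and the germ at $q$ are of the same kind. After a shift, $q=0$. Let $v'$ be the prepared valuation of this germ, presented by a chart $(y',z')$.

\smallskip\noindent\emph{Claim: we can take $(y',z')=(y,z-\phi(y))$.}
By Remark~\ref{rem-charts}, we need $\{z'=0\}$ to be transverse to $\{y=0\}$. This is automatic in the marked case. In the free case it can be arranged by a linear change of one of the two charts if $\rho=1$ or $\rho'=1$.

So let $\theta$ be free, let $\rho,\rho'<1$, and suppose that the two curves are tangent. Then we can take $y'=z$ and $z'=y+O(z^2)$. Put $n=v_1(\theta)$, an integer that does not depend on the chart. In the primed chart every point of the support satisfies
$$
i+j\ge t+(1-\rho')i>t-1 .
$$
In the unprimed chart, the point given by (P2) satisfies $i_0+j_0\le t$. Hence $t-1<n\le i_0+j_0\le t$, and so $n=i_0+j_0$. The change of chart acts on the terms of degree $n$ by exchanging the variables. Thus $(j_0,i_0)$ lies in the primed support. But $\rho'j_0+i_0<j_0+i_0\le t$, a contradiction. This proves the claim.

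\smallskip
A shift and a homogeneous change remove from $\phi$ all monomials $y^k$ with $k\rho\le1$. The charts $(y,z)$ and $(y,z')$ then present the same $v_r$ for every $r\ge\rho$. If $\rho'>\rho$, then (P2) gives $t'\le\rho'i_0+j_0\le t$, and we are done.

Suppose that $\rho'\le\rho$, and let $(i,j)$ be a point of the primed support. If $i\ge0$, then $\rho i+j\ge\rho'i+j\ge t$. If $i=-1$, then $j\geq t+\rho'>t$. In that case $\rho\le1$, and one of $t$, $t+\rho$ is an integer by Lemma~\ref{lem-values}, so $j\ge t+\rho$. Altogether $v_\rho(\theta)\ge t$. This means that $\theta=\theta_0$, which contradicts nontriviality.
\end{proof}

\section{Local Theory on the Divisor}\label{sec-local}

\subsection{The Local Invariant}
A point $p\in\NElem\cap\DD$ is \emph{tame} in two cases: if it lies on exactly one face, or if it lies on exactly two faces and the logarithmic coefficients do not all vanish identically on their intersection.

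Let $p$ be tame and let $D=\{x=0\}$ be a face through $p$. The other face, if there is one, will be $D'=\{y=0\}$. Write
$$
\chi=fx\pa_x+g\pa_y+h\pa_z,\qquad \theta_D=(f+g\pa_y+h\pa_z)|_{x=0}.
$$
Then $\theta_D$ is a nonelementary planar field, which we regard as marked if $D'$ is present. Changing the generator multiplies $\theta_D$ by a unit. Replacing $x$ by $ux$, with $u$ a unit, adds $\theta_Du/u$ to its function part. Neither operation changes $\tau$ in any chart. So the height and the slope $\rho_D$ of $\theta_D$ are well defined. We call $D$ \emph{flat at $p$} if $\rho_D=0$.

If there are two faces, (P2) shows that the height is
\begin{equation}\label{eq-edge}
\min\{\ord_zf,\ \ord_z(g/y),\ \ord_zh-1\},\qquad\text{computed on }x=y=0.
\end{equation}
This is the same for both faces. We may thus write $t(p)$ for the height. Let $e(p)\in\{1,2\}$ be the number of faces through $p$.

\begin{Definition}
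If some face is flat at $p$, the \emph{main face} is the flat face with the largest tag $k$, and
$$
\inv(p)=(t(p),\,k+1,\,0).
$$
Otherwise the main face is a face $D$ with the largest slope, and
$$
\inv(p)=(t(p),\,e(p)-1,\,1/\rho_D).
$$
\end{Definition}

The middle entry is at least $2$ in the first case and at most $1$ in the second. By Lemma~\ref{lem-values}, the possible heights in an interval $(m-1,m)$ lie in an increasing sequence. For a fixed height with $\lceil t\rceil=m$, the last entry lies in $\frac1{(m+1)!}\N$. Hence \emph{$\inv$ takes its values in a well-ordered set}, which is the same for all manifolds.

\subsection{The Local Blowing-up}
Fix a tame point $p$ with main face $D=\{x=0\}$, height $t$ and slope $\rho=\rho_D$. Choose a chart $(x,y,z)$ whose restriction to $D$ presents the prepared valuation. Let $\theta_0$ be the initial form of $\theta_D$. Expand $\chi$ as a sum of nonzero terms
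\begin{equation}\label{eq-term}
x^ly^iz^j(\lambda_1x\pa_x+\lambda_2y\pa_y+\lambda_3z\pa_z).
\end{equation}
Let $\sigma\ge0$ be the least number such that $\sigma l+\rho i+j\ge t$ for all these terms. The positive values of $t-\rho i-j$, for integers $i,j\ge-1$, form a finite set $\Delta$. If $\sigma>0$, then $\sigma=\delta/l$ for some $\delta\in\Delta$ and some integer $l\geq1$, and equality holds for a term with $l>0$.

Suppose that $\sigma>0$. Rescale $(\sigma,\rho,1)$ to coprime integers $(a,b,c)$ and blow up with these weights. The $x$-directional chart is $x=s^a$, $y=s^by'$, $z=s^cz'$. Let $Fx\pa_x+G\pa_y+H\pa_z$ be the initial form of $\chi$. Dropping the primes, the planar field of $\widetilde\chi$ on $E$ is
\begin{equation}\label{eq-thetaE}
\theta_E=\Bigl(\frac Fa+G\pa_y+H\pa_z-\frac F\sigma\,(\rho y\pa_y+z\pa_z)\Bigr)\Big|_{x=1}.
\end{equation}
A term of the initial form containing $x^l$ gives a nonzero term of $\theta_E$, with the same $(i,j)$ and of degree $t-l\sigma$. The Euler field $\rho y\pa_y+z\pa_z$ has the same expression in all homogeneous charts. So the part of degree $t$ of $\theta_E$ has the same support as $\theta_0$ in every homogeneous chart, and $v_\rho$ is prepared for it. Thus \emph{$\theta_E$ is a deformation of a homogeneous field of height $t$ and slope $\rho$}. That field is marked if $e(p)=2$.

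\begin{Proposition}\label{prop-chart}
The chart can be chosen so that one of the following holds:
\begin{enumerate}[(a)]
\item $\sigma>0$ and the deformation $\theta_E$ is nontrivial;
\item $\sigma=0$, $\rho>0$ and $e(p)=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Lowering $\sigma$.} Suppose that $\sigma>0$ and that a shift \eqref{eq-shift} makes $\theta_E$ homogeneous. Let $\zeta$ be a primitive $a$-th root of unity. The substitution $(y,z)\mapsto(\zeta^by,\zeta^cz)$ multiplies every term of $\theta_E$ by $\zeta^{ct-la}=\zeta^{ct}$. So the conjugate of our shift by this substitution also makes $\theta_E$ homogeneous. By Lemma~\ref{lem-rigid} the two shifts are equal. Hence $\beta=0$ unless $a\mid b$, and $\alpha_k=0$ unless $a\mid c-kb$. It follows that
\begin{equation}\label{eq-lift}
(x,y,z)\longmapsto\Bigl(x,\ y+\beta x^{\rho/\sigma},\ z+\sum_{k\rho<1}\alpha_kx^{(1-k\rho)/\sigma}y^k\Bigr)
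\end{equation}
is analytic. This change is homogeneous, is the identity on $D$, and induces our shift on $E$. In the new chart the initial form has no term with $l>0$, so $\sigma$ has decreased.

Repeat this step. If we never reach (a), then either $\sigma$ becomes $0$, or the process is infinite and $\sigma\to0$. In the latter case the changes \eqref{eq-lift} converge $x$-adically, and each of them preserves the valuations of all earlier steps. In both cases we get a formal chart
$$
x,\qquad\hat y=y+\beta(x),\qquad \hat z=z+\sum_{k\rho<1}\alpha_k(x)\hat y^k,\qquad \beta(0)=\alpha_k(0)=0,
$$
in which all terms of $\chi$ satisfy
\begin{equation}\label{eq-sigma0}
\rho i+j\ge t.
\end{equation}
We show that this chart is analytic and satisfies (b).

\smallskip
\emph{Convergence.} If $\rho=0$, then $\hat z$ divides the logarithmic coefficients. It converges by Lemma~\ref{lem-artin}, and this contradicts nondegeneracy. So $\rho>0$. The logarithmic coefficients then vanish on the formal curve $\hat y=\hat z=0$, and Lemma~\ref{lem-artin} shows that $\beta$ and $\alpha_0$ converge.

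Suppose that $\beta,\alpha_0,\dots,\alpha_{k-1}$ converge, where $1\le k<1/\rho$. After an analytic change they are zero. The analytic and formal charts then give the same valuation with weights $(0,1/k,1)$. In the formal chart, terms with $i>0$ have $i/k+j>t$ by \eqref{eq-sigma0}. The term given by (P2) has $i_0/k+j_0\le t$. So all terms of the initial form for these weights have $i\le0$, hence $j\geq t>0$. This initial form is therefore divisible by $z+\alpha_k(x)y^k$. In the analytic chart its coefficients are homogeneous elements of $\R\{x\}[y,z]$. Setting $y=1$, we see that $-\alpha_k$ is a root of a nonzero polynomial over $\R\{x\}$. It converges by Lemma~\ref{lem-artin}.

\smallskip
\emph{The number of faces.} Suppose that $D'=\{y=0\}$ is a face. By \eqref{eq-sigma0}, the terms with $i=0$ have $j\ge t$, so $D'$ is flat at $p$. The main face is then flat too, which contradicts $\rho>0$.
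\end{proof}

We fix such a chart. The \emph{local blowing-up at $p$} is the blowing-up $\Phi$ with weights $(\sigma,\rho,1)$. Its center $Y_p$ lies in $\NElem$ by Lemma~\ref{lem-blowup}. There are three possibilities:
\begin{itemize}
\item if $\sigma,\rho>0$, then $Y_p=\{p\}$;
\item if $\rho=0$, then $Y_p=\{x=z=0\}$ is a curve in the flat face $D$;
\item if $\sigma=0$, then $Y_p=\{y=z=0\}$ is a curve that meets $\DD$ only at $p$.
\end{itemize}

\subsection{Local Resolution of Singularities}
\begin{Theorem}\label{thm-local}
Let $p$ be tame and let $\Phi$ be the local blowing-up at $p$. Every nonelementary point $q\in\Phi^{-1}(p)$ is tame and satisfies $\inv(q)<\inv(p)$.
\end{Theorem}

\begin{proof}
Let $\widetilde D$ and $\widetilde D'$ be the strict transforms of the faces. Either $q$ lies in the $x$-directional chart, or $q\in\widetilde D$. In the second case $q$ lies in a $y$-directional chart or is the origin of a $z$-directional chart. In the isotropic case we avoid the last possibility by a linear change of $(y,z)$.

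\smallskip
\emph{The $x$-directional chart.} Here $\sigma>0$ and $\theta_E$ is nontrivial. The faces through $q$ are $E$ and possibly $\widetilde D'$, so $e(q)\le e(p)$. If $q\in\widetilde D'$, the support of $\theta_E$ at $q$ contains $(0,t)$. Hence $q$ is tame. Proposition~\ref{prop-deform} gives $t(q)\le t$. We may assume that $t(q)=t$, and the same proposition then says that $E$ is not flat at $q$.

Suppose that $q\in\widetilde D'$ and that $\widetilde D'$ is flat at $q$. Its planar field has order $t$ along a curve $z'=\psi(s)$. Since $\Phi$ is an isomorphism where $s>0$, the field $\theta_{D'}$ has order $t$ along the arc $(x,z)=(s^a,s^c\psi(s))$. By Lemma~\ref{lem-arc}(i), $D'$ is flat at $p$. The main face $D$ is then flat and has a larger tag than $D'$. So the middle entry of $\inv$ drops.

Otherwise no face is flat at $q$. If $D$ is flat at $p$, or if $e(q)<e(p)$, the middle entry again drops. In the remaining case Proposition~\ref{prop-deform} gives $\rho_E>\rho$ at $q$, and the last entry drops.

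\smallskip
\emph{The $y$-directional charts.} Here $\rho>0$ and $x=s^ax'$, $y=\pm s^b$, $z=s^cz'$, where $a$ may be zero. The point $q$ is given by $x'=s=0$, $z'=z_0$. It lies on exactly two faces, $\widetilde D$ and $E$. By homogeneity, on the half-plane $\pm y>0$ we have
$$
\theta_0=s^{ct}\bigl(A(z')+B(z')\,s\pa_s+C(z')\,\pa_{z'}\bigr).
$$
On $\widetilde D\cap E$ the logarithmic coefficients of $\widetilde\chi$ are $A-aB$, $B$ and $C$. So the number \eqref{eq-edge} at $q$ equals the order of $\theta_0$ along the curve $z'=z_0$. By Lemma~\ref{lem-arc} this order is less than $t$. Thus $q$ is tame and $t(q)<t$.

\smallskip
\emph{The $z$-directional charts.} Here $x=s^ax'$, $y=s^by'$, $z=\pm s^c$. The term \eqref{eq-term} contributes to $\widetilde\chi$ the monomial $s^{al+bi+cj-ct}x'^ly'^i$ times a nonzero constant combination of $x'\pa_{x'}$, $y'\pa_{y'}$ and $s\pa_s$. Distinct terms give distinct monomials. Consider the term $(0,i_0,j_0)$ given by (P2). If $i_0=-1$, then $\widetilde\chi$ does not vanish at the origin. If $i_0=0$, its Jacobian matrix there has a nonzero diagonal entry. This matrix is triangular, because $\widetilde\chi$ is tangent to $x'=0$ and $s=0$. In both cases the origin is elementary, so it is not $q$.
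\end{proof}

\section{Global Theory}\label{sec-global}

\subsection{Points outside the Divisor}
\begin{Definition}
A point $p\in\NElem\setminus\DD$ is \emph{ordinary} if the following hold:
\begin{enumerate}[(i)]
\item near $p$, the zero set of $\chi$ is a smooth curve $Y_p$;
\item some valuation, of height $t$ and slope $\rho>0$, is prepared along $Y_p$ at $p$;
\item in the blowing-up defined by this valuation, every nonelementary point over $p$ has $\inv<(t,0,1/\rho)$.
\end{enumerate}
We then put $\inv(p)=(t,0,1/\rho)$ and call this blowing-up the \emph{local blowing-up at $p$}.
\end{Definition}

The points in (iii) lie on a single face, so they are tame. The inequality does not depend on the tag of that face. By Lemma~\ref{lem-unique}, $\inv(p)$ is well defined. By Lemma~\ref{lem-values}, it lies in the same well-ordered set as before.

We call a nonelementary point \emph{good} if it is tame or ordinary. The conclusion of Theorem~\ref{thm-local} thus holds at every good point.

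\subsection{Upper Semicontinuity of the Invariant}
\begin{Proposition}\label{prop-usc}
Every good point $p$ has a neighborhood $V$ such that each $p'\in V\cap\NElem$ other than $p$ is good and has the following properties.
\begin{enumerate}[(i)]
\item If $p'\notin Y_p$, then $\inv(p')<\inv(p)$.
\item If $p'\in Y_p$, then $\inv(p')=\inv(p)$, and the valuation of the local blowing-up at $p$ is prepared along $Y_p$ at $p'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We use induction on $\inv(p)$, over all singularly foliated manifolds. Let $\Phi$ be the local blowing-up at $p$. The nonelementary points of $\Phi^{-1}(p)$ are tame and have smaller invariant, so the proposition holds for them. The set $\NElem$ is closed and $\Phi$ is proper. Hence $p$ has a neighborhood $V$ such that
\begin{equation}\label{eq-star}
\text{all nonelementary points of $\Phi^{-1}(V)$ are good and have $\inv<\inv(p)$.}
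\end{equation}
Since $\Phi$ is an isomorphism outside $Y_p$, this settles the points $p'\notin Y_p$.

Now let $Y_p$ be a curve, let $p'\in Y_p\setminus\{p\}$ be close to $p$, and let $t$ be the first entry of $\inv(p)$. Name the coordinates at $p'$ as in subsection~\ref{sub-curves}, so that $x$ is the one of weight zero. The valuation has positive slope and takes the value $t$ on $\chi$.

Condition (P2) holds at $p'$. Indeed, the term it requires is present at $p$, and its coefficient is a nonzero analytic function on $Y_p$. If $Y_p$ lies in a flat face $D$, that term comes from the initial form of $\theta_D$. Otherwise it comes from (P2) at $p$.

Suppose that (P1) fails in some chart presenting the valuation at $p'$. The support of the initial form then lies in $\{j\ge t\}$. In the corresponding $y$-directional chart, the planar field on $E$ has some order $m\ge t$ along the curve $z'=0$. By Remark~\ref{rem-flat}, $E$ is flat with height $m$ at a general point of this curve. Since $E$ has the largest tag, such a point has $\inv>\inv(p)$. This contradicts \eqref{eq-star}. So the valuation is prepared along $Y_p$ at $p'$.

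If $Y_p$ lies in a flat face $D$, then $p'$ lies on no other face. It is tame, and Remark~\ref{rem-flat} gives $\inv(p')=\inv(p)$. Otherwise $p'\notin\DD$. The complex zero set of the logarithmic coefficients at $p$ is a curve containing $Y_p$, and it is smooth in a punctured neighborhood of $p$. So $Y_p$ is the whole zero set of $\chi$ near $p'$. Together with \eqref{eq-star}, this shows that $p'$ is ordinary and that $\inv(p')=(t,0,1/\rho)=\inv(p)$.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $K$ be the closure of $U$. After each blowing-up we replace $K$ by its inverse image, which is again compact. At any stage we may replace the manifold by an open neighborhood of $K$.

\smallskip
\emph{Step 1: making all nonelementary points good.} Let $p$ be a nonelementary point of the original manifold, and consider its blowing-up with weights $(1,1,1)$. The nonelementary points over $p$ lie on a single face, so they are tame. By Proposition~\ref{prop-usc} and properness, all nonelementary points in a punctured neighborhood of $p$ are ordinary. As $\NElem$ is closed, only finitely many points of $K\cap\NElem$ fail to be ordinary. We blow these up with weights $(1,1,1)$. Every point of $K\cap\NElem$ is now good.

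\smallskip
\emph{Step 2: lowering the maximum.} Suppose that $K\cap\NElem$ is nonempty and consists of good points. By Proposition~\ref{prop-usc}, $\inv$ attains a maximum $\mu$ on this set. After shrinking the manifold, all nonelementary points are good and have $\inv\le\mu$. By the same proposition, the set
$$
S=\{p\in\NElem\mid\inv(p)=\mu\}
$$
is closed, and it coincides with $Y_p$ near each of its points $p$. So its connected components are points and smooth curves, and only finitely many of them meet $K$. We remove the others by shrinking again.

Let $Y$ be a component that is a curve, and cover it by the charts of the local blowing-ups at its points. Consider two of these charts, centered at $p_1$ and $p_2$. At every common point of $Y$ other than $p_1$ and $p_2$, both valuations are prepared along $Y$, by Proposition~\ref{prop-usc}(ii). They agree by Lemma~\ref{lem-unique}. Agreement means that certain Taylor coefficients of the transition maps vanish along $Y$, so it extends by continuity to the whole overlap in $Y$.

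By subsection~\ref{sub-blowup}, each component of $S$ therefore has a weighted blowing-up that restricts to the local blowing-up near each of its points. We perform these blowing-ups one after another. Their centers lie in $\NElem$. Nothing changes outside $S$, and the nonelementary points over $S$ are tame with $\inv<\mu$. So all points of the new set $K\cap\NElem$ are good and have $\inv<\mu$.

\smallskip
The values of $\inv$ are well ordered. After finitely many repetitions of Step~2, the set $K\cap\NElem$ is therefore empty. Restricting all the blowing-ups to the inverse images of $U$ gives the required sequence. \qed

\appendix
\section{Convergence of Formal Roots}\label{app}
We use Artin's theorem \cite{A} in the following form. Let $F_1,\dots,F_r\in\R\{\mathbf x,\mathbf y\}$, and let $\phi(\mathbf x)$ be a tuple of formal series without constant term such that $F_i(\mathbf x,\phi(\mathbf x))=0$ for all $i$. Then, for every $n$, this system has a convergent solution that agrees with $\phi$ up to order $n$.

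\begin{Lemma}\label{lem-artin}
The formal solution $\phi$ converges in each of the following cases:
\begin{enumerate}[(i)]
\item $\mathbf y$ is a single variable and some $F_i$ is nonzero;
\item $\mathbf x$ is a single variable, $\mathbf y$ is a pair of variables, and the $F_i$ have no common factor.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (i), distinct convergent solutions without constant term give distinct prime factors of $F_i$. In case (ii), they give distinct branches of the complex zero set of the $F_i$, which has dimension at most one. So there are only finitely many such solutions. By Artin's theorem one of them agrees with $\phi$ to arbitrarily high order, and hence equals $\phi$.
\end{proof}

\begin{thebibliography}{LMPZ}

\bibitem[ATW]{ATW} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024), 1557--1587.

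\bibitem[A]{A} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[C]{C} F.~Cano, \emph{Desingularization Strategies for Three-Dimensional Vector Fields}, Lecture Notes in Math. 1259, Springer, 1987.

\bibitem[CRS]{CRS} F.~Cano, C.~Roche and M.~Spivakovsky, \emph{Reduction of singularities of three-dimensional line foliations}, Comment. Math. Helv. \textbf{89} (2014), 209--258.

\bibitem[DR]{DR} Z.~Denkowska and R.~Roussarie, \emph{A method of desingularization for analytic two-dimensional vector field families}, Bol. Soc. Brasil. Mat. \textbf{22} (1991), 93--126.

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{The Valuative Tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[H]{H} H.~Hironaka, \emph{Characteristic polyhedra of singularities}, J. Math. Kyoto Univ. \textbf{7} (1967), 251--293.

\bibitem[LMPZ]{LMPZ} S.~Lapointe, M.~Matviichuk, B.~Pym and B.~Zupancic, \emph{Weighted blowups and 3d Poisson desingularizations}, arXiv:2604.16698.

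\bibitem[M]{M} M.~McQuillan, \emph{Very functorial, very fast, and very easy resolution of singularities}, Geom. Funct. Anal. \textbf{30} (2020), 858--909.

\bibitem[MP]{MP} M.~McQuillan and D.~Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. \textbf{95} (2013), 279--319.

\bibitem[P]{P} D.~Panazzolo, \emph{Resolution of singularities of real-analytic vector fields in dimension three}, Acta Math. \textbf{197} (2006), 167--289; arXiv:math/0506209.

\bibitem[Pe]{Pe} M.~Pelletier, \emph{\'Eclatements quasi homog\`enes}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 879--937.

\bibitem[RR]{RR} J.~C.~Rebelo and H.~Reis, \emph{On resolution of 1-dimensional foliations on 3-manifolds}, arXiv:1712.10286.

\bibitem[S]{S} A.~Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. \textbf{90} (1968), 248--269.

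\end{thebibliography}

\end{document}
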